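# Spreading of a carrier packet in the spatially correlated exponential random energy landscape: transition temperature and exact limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional drift and diffusion in a random energy landscape with an exponential density of states, generated by the squares of two correlated Gaussian fields. Limiting distributions of the transit time and of the particle position are derived on both sides of the dispersive transition. Contrary to the earlier analysis of this model, spreading is anomalous for $1/2<U_0/kT<1$ even if the correlations have short range. If the Gaussian correlation function decays as $1/x^n$, the packet width in the nondispersive regime grows with the exponent $\max(1/2,\,1-n,\,U_0/kT)$. The three values correspond to Gaussian, Rosenblatt and stable shapes of the packet. We calculate the diffusivity where it exists and show that it violates the modified Einstein relation. For the dispersive regime we obtain the distribution of the transit time and the leading effect of correlations on its field dependence.

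## I. INTRODUCTION

Charge carriers in an amorphous semiconductor move in a static random energy landscape $U(x)$. In one dimension their density $P(x,t)$ obeys

$$
\frac{\partial P}{\partial t}=D_0\frac{\partial}{\partial x}\left[\frac{\partial P}{\partial x}+\left(\frac1{kT}\frac{\partial U}{\partial x}-\gamma\right)P\right],\qquad \gamma=\frac{eE}{kT}>0, \tag{1}
$$

where $D_0$ is the bare diffusivity and $E$ is the applied field. For the exponential density of states (DOS) $\propto e^{U/U_0}$, $U<0$, the main parameter is $\varkappa=1/\alpha=U_0/kT$. Below the temperature $T_0=U_0/k$ the transport is dispersive and the average velocity vanishes.

Novikov [1] introduced spatial correlation into this DOS by setting

$$
U(x)=-U_0u(x),\qquad u=\tfrac12\mathbf R^2,\qquad \mathbf R=(X,Y). \tag{2}
$$

Here $X(x)$ and $Y(x)$ are independent stationary Gaussian fields with zero mean and correlation function $c(x)$, $c(0)=1$. For $\varkappa<1$ the velocity $v$ is given by

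$$
\frac{D_0}{v}=\int_0^\infty ds\,e^{-\gamma s}Z_2(s),\qquad Z_2(s)=\left\langle e^{\varkappa[u(0)-u(s)]}\right\rangle=\frac1{1-\varkappa^2[1-c^2(s)]}. \tag{3}
$$

The dispersive regime was treated in Ref. [1] heuristically, for a step-like correlation function.

The diffusivity was studied in Ref. [2] with the formula of Parris et al. [3]. Two mechanisms of its divergence were found. The first acts at any temperature if $c(x)$ decays more slowly than $x^{-1/2}$. The second is a singularity of a four-point average at some $\varkappa_c\ge1/2$ that depends on $c(x)$. It is absent for the exponential correlation function, and in that case the diffusion was concluded to be normal for all $\varkappa<1$. The law of the anomalous spreading was left as an open problem. Later papers dealt with the velocity for nonpositive correlations [4] and with the Einstein relation for the Gaussian DOS [5]. Diffusion in a squared Gaussian potential without bias was considered by Touya and Dean [6].

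More is known for independent traps and for random force models. There the fluctuations become stable, instead of Gaussian, when the trapping time loses its second moment [7–11]. For sums of one-point functions of a long-range correlated Gaussian sequence, Sly and Heyde [12] found a competition between stable laws and the non-central limits of Refs. [13]. These results do not cover the landscape (2). It has no renewal structure, and the delay in a trap depends on the surrounding barriers, which are correlated with the trap and with all other traps.

In this paper we derive the limit laws for this landscape. They give the anomalous spreading sought in Ref. [2], correct the boundary of normal diffusion proposed there, and extend to the dispersive regime. Proofs are given in the Appendices.

## II. GAUSSIAN REPRESENTATION FOR THE TRANSIT TIME

We set $D_0=1$. We assume that $c$ is positive definite and that, for some $\beta>0$ and $n>0$,

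$$
1-c(x)\le C|x|^\beta,\qquad |c(x)|\le C(1+|x|)^{-n}. \tag{4}
$$

If $n\le1/2$, we also assume $c(x)\simeq(a/x)^n$ for $x\to\infty$. Exponential, Gaussian and damped oscillating correlation functions belong to the case $n>1/2$. The function $\rho(h)=\sup_{|x|\ge h}|c(x)|$ is less than 1 for $h>0$, because otherwise $|c|$ would be periodic. Constants denoted by $C$ may depend on $\varkappa$, $\gamma$ and $c$.

The particle starts at the origin of an infinite medium. Its position is $x_t$, and $t_L$ is the time of its first arrival at $L$. Unless stated otherwise, probabilities include both the thermal noise and the disorder.

Put $V(x)=-\varkappa u(x)-\gamma x$ and

$$
A(y)=\int_y^\infty e^{V(x)}dx,\qquad w(y)=e^{-V(y)}A(y)=\int_0^\infty ds\,e^{-\gamma s+\varkappa[u(y)-u(y+s)]}\le\frac{e^{\varkappa u(y)}}{\gamma}. \tag{5}
$$

The field $w$ is stationary, and $\langle w\rangle=1/v$ for $\varkappa<1$.

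In the coordinate $-A(x)$ the particle performs a time-changed Brownian motion, stopped at zero. By the first Ray–Knight theorem [14], the total time spent per unit length at $y\ge0$ is $\frac12e^{-V(y)}\mathbf B^2(A(y))$. Here $\mathbf B$ is a standard planar Brownian motion independent of the landscape. This tool was used for Brownian potentials in Ref. [9].

The total time spent in $[0,L]$ differs from $t_L$ by at most the sum of two times. One is spent to the left of 0, and has the finite thermal mean $A(0)\int_{-\infty}^0e^{-V}dx$. The other is spent to the left of $L$ after $t_L$, and by stationarity has the same distribution. Hence, up to a term bounded in probability,

$$
t_L=\bar t_L+Q(K),\qquad \bar t_L=\int_0^Lw(y)\,dy, \tag{6}
$$

where $K$ is the following kernel on $[0,L]$:

$$
K(y,y')=e^{-[V(y)+V(y')]/2}A\big(\max(y,y')\big)\le\frac1\gamma\,e^{\varkappa[u(y)+u(y')]/2-\gamma|y-y'|/2}. \tag{7}
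$$

For a symmetric kernel $M$ with eigenvalues $\lambda_k$ we write

$$
Q(M)=\sum_k\lambda_k(\eta_k-1),\qquad \|M\|^2=\iint M^2=\sum_k\lambda_k^2, \tag{8}
$$

where the $\eta_k$ are independent exponential variables with unit mean. Equation (6) is the eigenfunction expansion of the squared Gaussian field $e^{-V/2}\mathbf B(A)$.

We use two standard properties of $Q$. First, $Q(M)$ and $Q(M')$ can be realized as double integrals of the same white noise, with mean square difference $\|M-M'\|^2$. Second, $Q(M)/\|M\|$ is asymptotically normal if $\max_k|\lambda_k|/\|M\|\to0$.

## III. LIMIT LAWS FOR THE TRANSIT TIME AND THE CARRIER PACKET

### A. General consideration

Three limiting variables occur. The first is the standard normal variable $\mathcal N$. The second, for $n<1/2$, is $\mathcal R_n=Q(|x-y|^{-n})$ with the kernel taken on $[0,1]$. It is a sum of two independent Rosenblatt variables [13]. The third is the stable variable $\mathcal S_\alpha$ with

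$$
\left\langle e^{i\omega\mathcal S_\alpha}\right\rangle=\exp\left[-\frac{\pi\alpha}{\sin\pi\alpha}(-i\omega)^\alpha\right]. \tag{9}
$$

The amplitude of the long-range fluctuations is

$$
b=2\varkappa^2\int_0^\infty ds\,e^{-\gamma s}[1-c(s)]Z_2^2(s). \tag{10}
$$

The density $\nu(\tau)$ of traps with mean delay above $\tau$, and the time scale $\tau_L$ of the slowest trap in the layer, are defined by

$$
\nu(\tau)=\left\langle\frac{w(0)}{m};\,m>\tau\right\rangle,\quad m=\int_{-1}^1w(y)\,dy,\quad \tau_L=\inf\{\tau:L\nu(\tau)\le1\}, \tag{11}
$$

where $\langle F;\mathcal A\rangle$ is the average of $F$ restricted to the event $\mathcal A$. The weight $w(0)/m$ counts each trap once, in the spirit of Berman's sojourn method [15]. We will see that $\tau_L$ is $L^\varkappa$ times a slowly varying factor.

**Our main result** is the following. In the nondispersive regime, as $L\to\infty$,

$$
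\frac{t_L-L/v}{\Delta_L}\to\mathcal X\quad\text{in distribution}, \tag{12}
$$

with $\Delta_L$ and $\mathcal X$ given in the table and $D$ given by Eq. (17).

| Regime | Range | $\Delta_L$ | $\mathcal X$ |
|---|---|---|---|
| normal | $\varkappa<1/2,\ n>1/2$ | $(2DL/v^3)^{1/2}$ | $\mathcal N$ |
| marginal | $\varkappa<1/2,\ n=1/2$ | $b\,(2aL\ln L)^{1/2}$ | $\mathcal N$ |
| correlation-dominated | $\varkappa\le1-n,\ n<1/2$ | $b\,a^nL^{1-n}$ | $\mathcal R_n$ |
| trap-dominated | $\max(1/2,1-n)<\varkappa<1$ | $\tau_L$ | $\mathcal S_\alpha$ |

In the dispersive regime $\varkappa>1$, for every $n>0$,

$$
t_L/\tau_L\to\mathcal S_\alpha. \tag{13}
$$

This covers the whole $n$–$\varkappa$ plane except the line $\varkappa=1$ and the half-line $\varkappa=1/2$, $n\ge1/2$, which we do not treat.

The laws for the position follow by inversion. A particle that has reached $L+z$ returns to $L$ with probability $A(L+z)/A(L)$. Therefore

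$$
\Pr(t_L>t)\le\Pr(x_t<L)\le\Pr(t_{L+z}>t)+\langle A(z)/A(0)\rangle .
$$

The last term vanishes for $z=\ln t\to\infty$. The limiting distributions are continuous and the scales are regularly varying, so

$$
\frac{x_t-vt}{v\Delta_{vt}}\to-\mathcal X\quad(\varkappa<1),\qquad\qquad \nu(t)\,x_t\to\mathcal S_\alpha^{-\alpha}\quad(\varkappa>1). \tag{14}
$$

In the nondispersive regime the width of the packet, measured by its quantiles, thus grows as $t^{H+o(1)}$ with

$$
H=\max\left(\tfrac12,\;1-n,\;\varkappa\right). \tag{15}
$$

For $n>1/2$ normal diffusion breaks down at $T=2T_0$, whatever the form of $c(x)$.

### B. Normal diffusion and the Einstein relation

Define the four-point average with traps at $x_1,x_2$ and barriers at $x_3,x_4$,

$$
Z(x_1,x_2;x_3,x_4)=\left\langle e^{\varkappa[u(x_1)+u(x_2)-u(x_3)-u(x_4)]}\right\rangle=\frac1{\det(\mathbf I-\varkappa\,\mathbf{Cd})}, \tag{16}
$$

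where $C_{ij}=c(x_i-x_j)$ and $\mathbf d=\mathrm{diag}(1,1,-1,-1)$. It is bounded for $\varkappa<1/2$. The two terms of Eq. (6) give two contributions to the diffusivity (Appendix B):

$$
\begin{aligned}
D&=D_{\rm th}+D_{\rm dis},\\
D_{\rm th}&=v^3\int_0^\infty ds\,ds_1ds_2\,e^{-\gamma(s+s_1+s_2)}Z(-s,0;s_1,s_2),\\
D_{\rm dis}&=v^3\int_0^\infty dx\,ds_1ds_2\,e^{-\gamma(s_1+s_2)}\left[Z(0,x;s_1,x+s_2)-Z_2(s_1)Z_2(s_2)\right].
\end{aligned} \tag{17}
$$

The thermal part $D_{\rm th}$ is the random-landscape counterpart of the formula of Reimann et al. for periodic potentials [16]. The part $D_{\rm dis}\ge0$ describes sample-to-sample fluctuations of $\bar t_L$.

Equation (17) explains the disagreement with Ref. [2]. The average used there is $Z(-z,x;0,x+y)$ with $x,y,z\ge0$, so its points come in the order trap, barrier, trap, barrier. The two traps cannot merge without cancelling against the barrier between them. In $D_{\rm th}$ the order is trap, trap, barrier, barrier. For small $s$ and distant barriers the integrand is governed by $\langle e^{2\varkappa u}\rangle$, and it diverges for every $\varkappa>1/2$. The line $\varkappa_c$ of Ref. [2] therefore does not bound the region of normal diffusion.

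The modified Einstein relation reads $D=\partial v/\partial\gamma$ in our units [3]. To test it, put $q_k=\gamma\int_0^\infty ds\,e^{-\gamma s}(\gamma s)^kc^2(s)$ and expand in $\varkappa$. Equation (3) gives $v/\gamma=1-\varkappa^2(1-q_0)+\dots$, and $\gamma\,\partial_\gamma q_0=q_0-q_1$.

In $D_{\rm th}$ we may regard $s,s_1,s_2$ as independent exponential variables, and then $|s_1-s_2|$ is exponential as well. Since the covariance of $u$ is $c^2$, the average of $Z$ over these variables is $1+2\varkappa^2(1-q_1)+O(\varkappa^3)$. Hence

$$
D\ge D_{\rm th}=\frac{\partial v}{\partial\gamma}+\varkappa^2(q_0-q_1)+O(\varkappa^3). \tag{18}
$$

Integration by parts shows that $q_0>q_1$ for any decreasing $c^2$. For example, $q_0-q_1=2\gamma a/(2+\gamma a)^2$ for $c=e^{-|x|/a}$.

The coefficient that governs the spreading thus violates the relation already at weak disorder, as is known to happen in periodic potentials [17]. The proof of the relation in Ref. [5] concerns a different coefficient, defined from the averaged propagator at zero Laplace frequency.

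### C. Slowly decaying correlation functions

For $n\le1/2$ the long-range fluctuations of $\bar t_L$ come from the mean depth of the layer. In the marginal and correlation-dominated regimes we show that

$$
t_L-L/v=b\int_0^L[u(y)-1]\,dy+o(\Delta_L) \tag{19}
$$

in probability. The integral is distributed as $Q(c)$, with the kernel $c(x-y)$ on $[0,L]$.

For $n<1/2$ the kernel $L^nc(L(x-y))$ converges to $a^n|x-y|^{-n}$ in $L^2([0,1]^2)$. This gives the third line of the table.

For $n=1/2$ we have $\|c\|^2\simeq2aL\ln L$. The eigenvalues are at most $\int_{-L}^L|c|\,dx=O(L^{1/2})$, which gives the second line. The packet is then Gaussian with squared width $2ab^2v^3\,t\ln t$. The constant $ab^2v^3$ is exactly the finite correction $\Delta D$ calculated for this case in Ref. [2]. It is the coefficient of a logarithm, so the diffusion at $n=1/2$ is not normal.

The anomaly caused by long-range correlation is a sample-to-sample effect. For $\varkappa<1/2$, any $n>0$ and almost every fixed landscape, $(t_L-\bar t_L)/\sqrt L$ is asymptotically normal with variance $2D_{\rm th}/v^3$. This is analogous to the central limit theorem with random centering for lattice walks [18]. For $1/2<\varkappa<1$ and any $n>0$, the variable $(t_L-\bar t_L)/\tau_L$ instead has a nondegenerate $\alpha$-stable limit. Thermal spreading therefore changes its character at $2T_0$ for all $n$.

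### D. Deep traps and the dispersive regime

Appendix C shows that $\nu$ is regularly varying with index $-\alpha$, and that

$$
\ln\tau_L=\sup_{s>0}\left[\varkappa\sqrt{1-c^2(s)}\,\ln L-\gamma s\right]+O(\ln\ln L). \tag{20}
$$

This formula has a simple meaning. The largest energy difference over a distance $s$ in the layer is about $U_0\sqrt{1-c^2(s)}\ln L$, and the field lowers this barrier by $eEs$. A similar balance underlies the field dependence for the Gaussian DOS [19].

If $c(x)\simeq(a/x)^n$ with any $n>0$, we have to minimize $\gamma s+\frac12\varkappa(a/s)^{2n}\ln L$. The minimum lies at $s=a(n\varkappa\ln L/\gamma a)^{1/(2n+1)}$, and

$$
\ln\tau_L=\varkappa\ln L-[1+o(1)]\,\frac{2n+1}{2n}\,(\gamma a)^{\frac{2n}{2n+1}}\,(n\varkappa\ln L)^{\frac1{2n+1}}. \tag{21}
$$

In particular $\tau_L=o(L^\varkappa)$. This is why the boundary $\varkappa=1-n$ belongs to the correlation-dominated regime.

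For $\varkappa>1$, Eqs. (13) and (21) give the effective velocity $L/t_L$. The usual factor $L^{1-\varkappa}$ is multiplied by a stretched exponential of the field. For the energy correlation $c^2\simeq a/x$ the leading exponent is $(2\gamma a\varkappa\ln L)^{1/2}$. This is a Poole–Frenkel dependence whose slope grows with the thickness.

## IV. CONSEQUENCES FOR TIME-OF-FLIGHT EXPERIMENTS

A sample made of many parallel channels realizes the disorder average. Let $t^{(q)}$ be the time by which a fraction $q$ of the carriers has crossed the layer. In the nondispersive regime Eq. (12) gives the relative width

$$
\frac{t^{(3/4)}-t^{(1/4)}}{t^{(1/2)}}=L^{H-1+o(1)}. \tag{22}
$$

Reference [2] proposed a decay of the relative width slower than $L^{-1/2}$ as a test of spatial correlation. Equation (22) shows that such a decay also occurs for short-range correlation, with the exponent $T_0/T-1$. The experimental values of $T_0$ collected in Ref. [2] are 380–750 K, so in this model normal diffusion would require at least 760 K. Correlation changes the exponent only if $n<1-T_0/T$.

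The field dependence (21) is a more direct probe, since it contains $n$ and does not require $T$ to be close to $T_0$. All these statements are asymptotic in $L$ at fixed field and are restricted to one dimension. We have made no comparison with data.

## V. REMARKS AND CONCLUSIONS

Spreading in the correlated exponential landscape is a competition of three contributions. Ordinary fluctuations grow as $t^{1/2}$, fluctuations of the mean depth as $t^{1-n}$, and fluctuations due to the deepest traps as $t^{\varkappa}$, up to a slowly varying factor. The largest one determines the shape of the packet.

The two-stage development of the dispersive regime proposed in Ref. [2] does take place. However, the first transition occurs at $2T_0$ for all $n>1/2$, including exponential correlations. For $n<1/2$ the averaged packet is anomalous at all temperatures, and its shape changes at $T_0/(1-n)$.

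The two excluded lines remain open, as do the rate of convergence to the limit laws and the multidimensional case.

## Appendix A: Gaussian estimates

The residual field $\mathbf R^\perp_y(x)=\mathbf R(x)-c(x-y)\mathbf R(y)$ is independent of $\mathbf R(y)$. Let $\mathbf G$ be either $\mathbf R$ or $\mathbf R_y^\perp$. The Borell–TIS inequality [20] gives, uniformly over unit intervals $I$,

$$
\Pr\left(\max_I\tfrac12\mathbf G^2>z\right)\le e^{-z+O(\sqrt z)}. \tag{A1}
$$

By the Borel–Cantelli lemma, $\max_{|x|\le L}u\le[1+o(1)]\ln L$ almost surely.

Let $\mathcal H$ be the Hölder norm of order $\beta/3$ of $\mathbf R$ on a unit interval, including the maximum of $|\mathbf R|$. By Eq. (4) and the theorems of Kolmogorov and Fernique, it has a Gaussian tail. On that interval $|u(y)-u(y')|\le\mathcal H^2|y-y'|^{\beta/3}$.

Gaussian integration gives

$$
\left\langle e^{q[u(0)+u(x)]}\right\rangle=\frac1{(1-q)^2-q^2c^2(x)},\qquad q\,(1+|c(x)|)<1. \tag{A2}
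$$

Finally, split a Gaussian vector into groups, and multiply all covariances $C_{ij}$ between different groups by $t\in[0,1]$. The interpolation formula behind the normal comparison lemma [21] is

$$
\frac d{dt}\langle F\rangle_t=\sum C_{ij}\langle\partial_i\partial_jF\rangle_t , \tag{A3}
$$

where the sum runs over unordered pairs of variables from different groups.

## Appendix B: Contribution of shallow states

Here $\varkappa<1$. Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. For a cut-off $z\ge1$ put

$$
f_s(y)=\chi(u(y)-z)\,e^{\varkappa[u(y)-u(y+s)]},\quad w_z=\int_0^\infty ds\,e^{-\gamma s}f_s,\quad N_z=\langle e^{2\varkappa u};\,u<z+1\rangle .
$$

For $\varkappa<1/2$ we may take $z=\infty$.

The occupation time weighted by $\chi(u-z)$ has the form (6), with $w_z$ and the kernel $\sqrt\chi K\sqrt\chi$. By Eq. (7) and the Cauchy–Schwarz inequality, its thermal variance has mean at most $CLN_z$.

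**Covariances.** Fix $\varkappa'\in(\varkappa,1)$ and $x_0$ with $\varkappa'[1+\rho(x_0)]<1$. The function $f_s(y)$ is even in $(\mathbf R(y),\mathbf R(y+s))$. Its derivatives up to third order are bounded by $Ce^{\varkappa'u(y)}$, uniformly in $s$ and $z$. The same is true for $u(y)$.

Let $F$ and $G$ be two such functions, attached to the points $(0,s)$ and $(x,x+s')$ with $|x|\ge x_0$. The largest of their cross-correlations obeys $\bar c\le C(1+s+s')^n(1+|x|)^{-n}$. Expand $\langle FG\rangle_t$ at $t=0$ using Eq. (A3). The linear term vanishes by evenness. By Eq. (A2) the third derivative is $O(\bar c^3)$ on $[0,1]$. Thus

$$
\mathrm{Cov}(F,G)=\frac12\sum\langle\partial_i\partial_jF\rangle\langle\partial_k\partial_lG\rangle C_{ik}C_{jl}+O(\bar c^3)=O(\bar c^2). \tag{B1}
$$

For $|x|<x_0$ we bound the covariance by $CN_z$. Minkowski's inequality in $s$ then gives

$$
\mathrm{Var}\int_0^Lw_z\,dy\le C(LN_z+\sigma_L^2),\qquad \sigma_L^2=L\int_0^L\frac{dx}{(1+x)^{2n}}. \tag{B2}
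$$

**Long-range case, $n\le1/2$.** Let $b_s$ be the second derivative of $\langle f_s\rangle$ with respect to a common shift of $X$ at both points. The same derivative of $\langle u\rangle$ equals 1.

Apply Eq. (B1) to $f_s-b_su$. For fixed $s$ all four cross-correlations are $c(x)[1+o(1)]$. The leading term therefore contains only the mean Hessian with respect to a common shift of $\mathbf R$. This Hessian is a multiple of the identity by rotational symmetry, and it vanishes by the choice of $b_s$. So the covariance is $o(c^2(x))$, uniformly in $z$. Since $\int c^2dx=\infty$, Minkowski's inequality and dominated convergence in $s$ give, in mean square and for $z\to\infty$,

$$
\int_0^L(w_z-\langle w_z\rangle)\,dy=b\int_0^L(u-1)\,dy+O\big(\sqrt{LN_z}\big)+o(\sigma_L), \tag{B3}
$$

where $b=\int_0^\infty ds\,e^{-\gamma s}b_s$ is evaluated at $z=\infty$.

To calculate it, put $X_\pm=[X(0)\pm X(s)]/\sqrt2$. These variables are independent, with variances $1\pm c(s)$. The $X$ factor of $f_s(0)$ is $e^{\varkappa X_+X_-}$, and the $Y$ factor has mean $Z_2^{1/2}$. Hence

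$$
b_s=2\varkappa^2\left\langle X_-^2e^{\varkappa X_+X_-}\right\rangle Z_2^{1/2}=2\varkappa^2[1-c(s)]Z_2^2(s),
$$

which gives Eq. (10).

For $\varkappa<1/2$, Eq. (19) follows with $z=\infty$. For $\varkappa=1/2$ and $n<1/2$ take $z=2\ln L$. Then $N_z=O(\ln L)$, and the discarded time has mean $O(1)$. The case $\varkappa>1/2$ is completed in Appendix D.

**Thermal fluctuations for $\varkappa<1/2$.** The landscape is ergodic because $c\to0$. Therefore, almost surely,

$$
\frac{\|K\|^2}{L}=\frac2L\iint_{0<y<y'<L}e^{-V(y)-V(y')}A^2(y')\,dy\,dy'\to\frac{2D_{\rm th}}{v^3}.
$$

By Eq. (7) the eigenvalues of $K$ are at most $4\gamma^{-2}\exp(\varkappa\max_{[0,L]}u)\le L^{\varkappa+o(1)}=o(\sqrt L)$. Thus $Q(K)/\sqrt L$ is asymptotically normal in almost every landscape.

The time spent to the left of $L$ after $t_L$ does not affect this conclusion. Its thermal mean is at most $\gamma^{-1}\int_0^\infty ds\,e^{-\gamma s+\varkappa u(L-s)}\le L^{\varkappa+o(1)}$.

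**Normal regime.** We use Theorem 4 of Arcones [22] in the following form. Let $\mathbf G_k$ be a stationary sequence of centered Gaussian vectors with square-summable covariances, and let $F$ be even and square integrable. Then $N^{-1/2}\sum_{k\le N}[F(\mathbf G_k)-\langle F\rangle]$ is asymptotically normal, with variance $\sum_{k\in\mathbb Z}\mathrm{Cov}(F(\mathbf G_0),F(\mathbf G_k))$.

The theorem applies to every finite Riemann sum, in $y$ and $s$, for $\int_k^{k+1}w\,dy$. To control the error of such a sum, consider $f_s(k+y)-f_{s'}(k+y')$. Its covariances at lag $k$ tend to zero as $(y',s')\to(y,s)$. By Eq. (B1) they are dominated by $C(1+s)^{2n}(1+|k|)^{-2n}$, which is summable for $n>1/2$. By Minkowski's inequality, the variance of the error per unit length is arbitrarily small for a fine and long enough grid.

So $(\bar t_L-L/v)/\sqrt L$ is asymptotically normal with variance $2\int_0^\infty\mathrm{Cov}(w(0),w(x))\,dx=2D_{\rm dis}/v^3$. The thermal limit does not depend on the landscape, so the two limits are independent and their variances add. This proves the first line of the table.

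## Appendix C: Calculation of the trap density $\nu(\tau)$

Write $p=w(0)/m$. Let $\mathcal H$ refer to $[-1,0]$ and put $d=(1+\mathcal H^2)^{-3/\beta}$. Since $A$ decreases, $w(y)\ge e^{-\varkappa-\gamma}w(0)$ on $[-d,0]$. Hence $p\le C/d$, and all moments of $p$ are finite. By Hölder's inequality, $\langle p;\mathcal A\rangle\le C_q\Pr(\mathcal A)^{1-1/q}$ for any event $\mathcal A$ and any $q>1$.

**Order of magnitude.** The formula for $Z_2$ shows that $u(0)-u(s)$ has the Laplace distribution with scale $\sqrt{1-c^2(s)}$. For $g(y,s)=\varkappa[u(y)-u(y+s)]-\gamma s$ and $z>0$ this gives

$$
\sup_{s>0}\Pr\big(g(y,s)>z\big)=\tfrac12e^{-\Lambda(z)},\qquad \Lambda(z)=\alpha\inf_{s>0}\frac{z+\gamma s}{\sqrt{1-c^2(s)}}. \tag{C1}
$$

The function $\Lambda$ is concave, its slope is at least $\alpha$, and $\Lambda(z)/z\to\alpha$. In particular, its slope is bounded for large $z$.

Let $z=\ln\tau$. Choose $C_1$ and then $C_2$ large, and set $S=C_2z$. Outside an event of probability $\tau^{-\alpha-1}$, we have $\mathcal H^2\le C_1z$ on all unit intervals in $[-2,S+3]$. Three properties then hold:

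- the region $s>S$ contributes $O(1)$ to $m=\int_{-1}^1dy\int_0^\infty ds\,e^{g}$;
- in the remaining region, $g$ varies by $O(1)$ on squares of side $z^{-C}$;
- $p\le z^C$.

If $m>\tau$, then $g>z-C\ln z$ at one of $z^{O(1)}$ fixed grid points. By Eq. (C1), both $\Pr(m>\tau)$ and $\nu(\tau)$ are at most $z^Ce^{-\Lambda(z)}$.

For the lower bound, take $s=o(z)$ nearly optimal for $\Lambda(z+C\ln z)$. If $C$ is large, the event $g(0,s)>z+C\ln z$ forces both $w(0)>\tau$ and $m>\tau$, outside the exceptional event. Its probability is at least $z^{-C_3}e^{-\Lambda(z)}$. By the upper bound, the event $m>\tau z^{C_4}$ is much less likely if $C_4$ is large. On what remains, $p\ge z^{-C_4}$. Thus

$$
\ln\nu(\tau)=-\Lambda(\ln\tau)+O(\ln\ln\tau). \tag{C2}
$$

The inverse function of $\Lambda$ is $z\mapsto\sup_s[\varkappa z\sqrt{1-c^2(s)}-\gamma s]$, and Eq. (20) follows.

**Regular variation.** Fix a small $\epsilon>0$ and $s_0\ge1$ with $\rho(s_0)\le\epsilon$. Write

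$$
\mathbf R(x)=c(x)\sqrt{2\zeta}\,\mathbf e+\mathbf R_0^\perp(x).
$$

The depth $\zeta=u(0)$, the direction $\mathbf e$ and the residual are independent. Now put $z=\alpha\ln\tau$, and let $\mathcal G$ be the event that $|\mathbf R_0^\perp|\le\epsilon\sqrt z$ on $[-1,s_0+1]$.

Two parts of $\nu(\tau)=\tau^{-\alpha+o(1)}$ are smaller than the whole by a power of $\tau$:

- If $\zeta\le(1-\epsilon^2/4)z$ and $m>\tau$, then $p\le\tau^{-\epsilon^2/4}/\gamma$ by Eq. (5), while $\Pr(m>\tau)\le\tau^{-\alpha+o(1)}$.
- The event that $\zeta>(1-\epsilon^2/4)z$ and $\mathcal G$ fails has probability at most $e^{-(1+\epsilon^2/4)z+o(z)}$, by Eq. (A1).

The same holds for $\nu(\lambda\tau)$ with fixed $\lambda>1$. We may therefore restrict both averages to $\mathcal G\cap\{\zeta\ge z/2\}$.

On this set, for $x\in[-1,s_0+1]$,

$$
u(x)=\zeta[c^2(x)+O(\epsilon)],\qquad \partial_\zeta u(x)=c^2(x)+O(\epsilon).
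$$

Also $u\le4\epsilon^2\zeta$ on $[s_0,s_0+1]$, and $|\partial_\zeta u(x)|\le\sqrt{u(x)/\zeta}$ for all $x$.

Write $w(y)=e^{\varkappa u(y)}\Gamma(y)$, where $\Gamma(y)=\int_0^\infty ds\,e^{-\gamma s-\varkappa u(y+s)}$. For $|y|\le1$ and large $\tau$ we have $1\ge\gamma\Gamma\ge e^{-5\varkappa\epsilon^2\zeta}$. Under the probability density $e^{-\gamma s-\varkappa u(y+s)}/\Gamma$, the mean of $e^{\varkappa u(y+s)}$ is $1/(\gamma\Gamma)$. By Jensen's inequality the mean of $u(y+s)$ is at most $5\epsilon^2\zeta$. Hence $\partial_\zeta\ln\Gamma=O(\epsilon)$, and

$$
\ln w(y)=\varkappa\zeta[c^2(y)+O(\epsilon)],\qquad \partial_\zeta\ln w(y)=\varkappa c^2(y)+O(\epsilon).
$$

The first relation shows that, up to an exponentially small fraction, $m$ comes from points with $c^2(y)=1-O(\epsilon)$. Therefore

$$
\ln m=\varkappa\zeta[1+O(\epsilon)],\qquad \partial_\zeta\ln m=\varkappa+O(\epsilon),\qquad \partial_\zeta\ln p=O(\epsilon).
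$$

For fixed $\mathbf e$ and residual, the condition $m>\tau$ thus reads $\zeta>\zeta_\tau$, with $\zeta_\tau>z/2$. Moreover $\zeta_{\lambda\tau}-\zeta_\tau=[\alpha+O(\epsilon)]\ln\lambda$. Consequently

$$
\int_{\zeta_{\lambda\tau}}^\infty e^{-\zeta}p\,d\zeta=\lambda^{-\alpha+O(\epsilon)}\int_{\zeta_\tau}^\infty e^{-\zeta}p\,d\zeta .
$$

We average over the residual, let $\tau\to\infty$, and then let $\epsilon\to0$. This gives $\nu(\lambda\tau)/\nu(\tau)\to\lambda^{-\alpha}$. It follows that $\tau_L$ is regularly varying with index $\varkappa$, and that $L\nu(x\tau_L)\to x^{-\alpha}$.

## Appendix D: Contribution of deep traps

Let $\varkappa>1/2$, $\varkappa\ne1$. Choose $h\in(0,1)$ with $c\ge0.9$ on $[0,h]$, and $s_0\ge1$ with $\rho(s_0)\le0.1$. Put

$$
\theta=\min\{0.1,\,[1-\rho(h)]/3\},\qquad \delta=\theta^2/2,\qquad \ell=L^\delta,\qquad z_\pm=(1\pm\epsilon)\ln L .
$$

The number $\epsilon>0$ is chosen last, small compared with $\delta$ and $n\delta$. Constants in $O(\epsilon)$ do not depend on it.

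Write $w_\pm=w_{z_\pm}$ and $w_d=w_+-w_-$. We call a point deep if $z_-\le u\le z_++1$. Then

$$
w_-\le CL^{\varkappa(1-\epsilon)},\qquad w_d\le CL^{\varkappa(1+\epsilon)},\qquad \langle w_d\rangle\le CL^{\varkappa-1+|\varkappa-1|\epsilon}. \tag{D1}
$$

**Other states.** By Eq. (A1), with probability tending to 1 there are no points with $u>z_+$ in $[0,L]$. For $\varkappa<1$ their contribution to $L/v$ is $O(L^{\varkappa-(1-\varkappa)\epsilon})=o(\tau_L)$.

For $\varkappa>1$ the shallow part has mean $L\langle w_-\rangle=O(L^{\varkappa-(\varkappa-1)\epsilon})=o(\tau_L)$. For $\varkappa<1$ Appendix B applies to it, with $\sqrt{LN_{z_-}}=O(L^{\varkappa-(\varkappa-1/2)\epsilon})=o(\tau_L)$.

We show below that the time spent in deep states, centered if $\varkappa<1$ and divided by $\tau_L$, converges to $\mathcal S_\alpha$ for every $n$. This gives all remaining claims:

- For $\varkappa>1$ it gives Eq. (13).
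- In the trap-dominated regime $\sigma_L=o(\tau_L)$, so Eq. (B2) gives the last line of the table.
- For $1/2<\varkappa\le1-n$ we have $\tau_L=o(L^{1-n})$ by Eq. (21), so Eq. (B3) gives Eq. (19).

**Blocks and regular points.** Place in $[0,L]$ as many blocks $I_1,\dots,I_N$ of length $\ell$ as possible, separated by gaps of length $\sqrt\ell$. Put $\xi_j=\int_{I_j}w_d\,dy$.

Call a deep point $y$ regular if it lies in a block at distance at least 1 from its ends, and $|\mathbf R^\perp_y(x)|\le\theta\sqrt{2\ln L}$ for $|x-y|\le\ell$. The first condition excludes a fraction $O(L^{-\delta/2})$ of the layer. The second is independent of $u(y)$ and fails with probability at most $\ell L^{-\theta^2+o(1)}=L^{-\delta+o(1)}$. Hence

$$
\Big\langle\int_0^Lw_d\,dy\Big\rangle\le L^{\varkappa+O(\epsilon)},\qquad \Big\langle\int_{\rm irregular}w_d\,dy\Big\rangle\le L^{\varkappa-\delta/2+O(\epsilon)}. \tag{D2}
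$$

Around a regular point, the decomposition $\mathbf R(x)=c(x-y)\mathbf R(y)+\mathbf R_y^\perp(x)$ gives

$$
\begin{aligned}
&u(x)\ge\tfrac9{16}\ln L,&&|x-y|\le h,\\
&u(x)<z_-,&&h\le|x-y|\le\ell,\\
&u(x)\le\tfrac1{16}\ln L,&&s_0\le x-y\le s_0+1 .
\end{aligned} \tag{D3}
$$

**Step 1: thermal noise.** The kernel of the deep part is $K_d=\sqrt{w_d(y)w_d(y')}\,r$, where $r^2=A(y')/A(y)$ for $y<y'$. Let $K'$ be the same kernel with $r$ replaced by 1 within each block and by 0 elsewhere. Its nonzero eigenvalues are the $\xi_j$.

For regular $y$, the last line of Eq. (D3) gives $A(y)\ge C^{-1}e^{-\gamma y}L^{-\varkappa/16}$. Two regular points $y<y'$ of the same block are within distance $h$. For them

$$
1-r^2=\frac1{A(y)}\int_y^{y'}e^{V}dx\le CL^{-\varkappa/2}.
$$

For regular points of different blocks, $r^2\le CL^{\varkappa/16}e^{-\gamma\sqrt\ell}$. By Eq. (D2) and Markov's inequality, with probability tending to 1,

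$$
\|K_d-K'\|^2\le CL^{-\varkappa}\Big(\int_0^Lw_d\Big)^2+2\int_0^Lw_d\int_{\rm irregular}w_d\le L^{2\varkappa-\delta/2+O(\epsilon)}=o(\tau_L^2).
$$

The traces of the two kernels differ by $o(\tau_L)$ in mean. The deep part may therefore be replaced by $\sum_j\xi_j\eta_j$, a form familiar from walks in independent environments [23]. Its characteristic function at $\omega/\tau_L$ is $\langle\prod_jF_j\rangle$, with $F_j=(1-i\omega\xi_j/\tau_L)^{-1}$.

**Step 2: decoupling of the blocks.** Restrict the integration in Eq. (5) to $s\le\sqrt\ell/2$. This changes each $\xi_j$ by less than any power of $1/L$. The $F_j$ now depend on the field in windows separated by $\sqrt\ell/2$. Apply Eq. (A3) with these windows as groups, first to Riemann sums and then in the limit.

We have $|F_j|\le1$. The sum of the absolute values of the first derivatives of $F_j$ is at most $L^{O(\epsilon)}$ times the length of the deep set in $I_j$. By Eq. (A2) with $q=1-\epsilon$, two given points of different blocks are both deep with probability at most $L^{-2+O(\epsilon)}$, for every $t$. Integration over both points gives

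$$
\Big|\Big\langle\prod_jF_j\Big\rangle-\langle F_1\rangle^N\Big|\le L^{O(\epsilon)}\rho(\sqrt\ell/2)\le L^{O(\epsilon)-n\delta/2}\to0 .
$$

**Step 3: one block.** By Eq. (D1), $N|\langle F_1\rangle-1|^2\le\ell L^{-1+O(\epsilon)}\to0$. Up to $o(1)$, the logarithm of the characteristic function, centered if $\varkappa<1$, is therefore $N\langle\Phi(\xi_1/\tau_L)\rangle$, where

$$
\Phi(x)=\frac{i\omega x}{1-i\omega x}\quad(\varkappa>1),\qquad \Phi(x)=\frac{-\omega^2x^2}{1-i\omega x}\quad(\varkappa<1).
$$

The function $\Psi(x)=\Phi(x)/x$ is bounded and Lipschitz, and $|\Psi(x)|\le Cx$ for $\varkappa<1$. We have the identity

$$
N\langle\Phi(\xi_1/\tau_L)\rangle=\frac N{\tau_L}\int_{I_1}\langle w_d(y)\,\Psi(\xi_1/\tau_L)\rangle\,dy .
$$

We transform the right side by three replacements, each with error $o(1)$.

(i) Replace $\xi_1$ by $m_+(y)=\int_{y-1}^{y+1}w_+$. Irregular points contribute at most $L^{-\delta/2+O(\epsilon)}$. At regular points Eq. (D3) gives $|\xi_1-m_+(y)|\le CL^{\varkappa(1-\epsilon)}$. By Eq. (D1) the resulting error is at most $L^{-(\varkappa-|\varkappa-1|)\epsilon+o(1)}$. Since $N\ell/L=1+O(L^{-\delta/2})$, we are left with $(L/\tau_L)\langle w_d(0)\Psi(m_+(0)/\tau_L)\rangle$.

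(ii) Replace $w_d(0)$ by $w_+(0)$. For $\varkappa>1$ the error is at most $CL\langle w_-\rangle/\tau_L\to0$. For $\varkappa<1$ it is at most $CL\tau_L^{-2}\langle w_-(0)\,m\rangle$. The variable $m$ has finite moments of all orders below $\alpha$. Hölder's inequality then gives $\langle w_-(0)\,m\rangle\le L^{(2\varkappa-1)(1-\epsilon)+o(1)}$, and the error vanishes.

(iii) Replace $w_+$ and $m_+$ by $w$ and $m$. They differ only on the event $\mathcal U=\{\max_{[-1,1]}u>z_+\}$, whose probability is at most $L^{-1-\epsilon+o(1)}$. For $\varkappa<1$, Hölder's inequality gives

$$
\frac L{\tau_L}\langle w(0);\mathcal U\rangle\le L^{-(1-\varkappa)\epsilon+o(1)} .
$$

For $\varkappa>1$ the function $\Phi$ is bounded, so the error is at most $CL\langle w_+(0)/m_+(0)+w(0)/m;\,\mathcal U\rangle$. Average this expression over shifts $y\in[0,1]$ and use $m_+(y)\ge\int_0^1w_+$, and likewise for $m$. The error is then at most $CL\Pr(\max_{[-1,2]}u>z_+)\to0$.

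After these replacements, Eq. (11) and Appendix C give

$$
L\langle p\,\Phi(m/\tau_L)\rangle=L\int_0^\infty\Phi'(x)\,\nu(x\tau_L)\,dx\to\int_0^\infty\Phi'(x)\,x^{-\alpha}dx=-\frac{\pi\alpha}{\sin\pi\alpha}(-i\omega)^\alpha .
$$

To justify the limit, note that $|\Phi'|\le C\min(x,1)$ for $\varkappa<1$ and $|\Phi'|\le C(1+x)^{-2}$ for $\varkappa>1$. Potter's bounds [24] give $L\nu(x\tau_L)\le C\max(x^{-\alpha-\epsilon},x^{-\alpha+\epsilon})$ when $x\tau_L$ exceeds a constant. The remaining small $x$ contribute $O(L/\tau_L^2)$ and $O(L/\tau_L)$, respectively, and both vanish. The limit is the exponent in Eq. (9), as required.

Finally, consider $t_L-\bar t_L$ for $1/2<\varkappa<1$. The shallow part is $O(\sqrt{LN_{z_-}})=o(\tau_L)$ for every $n$, and Step 1 reduces the deep part to $\sum_j\xi_j(\eta_j-1)$. Steps 2 and 3 apply with $\Phi(x)=e^{-i\omega x}/(1-i\omega x)-1$, which obeys the same bounds. The limiting exponent $\int_0^\infty\Phi'(x)x^{-\alpha}dx$ is homogeneous of degree $\alpha$ in $\omega$ and has a negative real part. This is the stable law stated in Sec. III C.
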